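# Beating the Second Price Auction without Randomization

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n$ bidders with i.i.d. regular values, the second price auction guarantees a $1-1/n$ fraction of the optimal revenue. Fu, Immorlica, Lucier and Strack (2015) showed that a randomized auction does strictly better. We show that randomization is not needed. A simple deterministic truthful auction guarantees $1-\frac1n+\frac1{30n^2}$ for every $n\ge2$. For two bidders, a deterministic auction guarantees $0.527$, more than the $0.5244$ of the randomized auction of Hartline, Johnsen and Li (2020). For $n\ge3$, every lottery over truthful auctions that never serves the lowest bidder can be derandomized with arbitrarily small loss, simultaneously for all regular distributions. The guarantee of an arbitrary lottery can be matched deterministically up to $\exp(-\Omega(n^{1/3}))$.

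## 1 Introduction

Suppose that $n$ bidders draw their values for an item independently from a regular distribution. A seller who knows the distribution should run a second price auction (SPA) with a reserve (Myerson, 1981). A seller who does not know it can omit the reserve and still collect a $1-1/n$ fraction of the optimal revenue (Bulow and Klemperer, 1996).

The main theorem of Fu et al. (2015) is that this fraction can be beaten for every $n$. Their auction tosses a coin and, with small probability, asks the highest bidder for a multiple of the second highest bid. For two bidders it guarantees $0.512$. Allouah and Besbes (2020) raised this to $0.519$, and Hartline et al. (2020) to $0.5244$. All of these auctions are randomized, and Fu et al. note that a symmetric deterministic auction cannot beat $1/2$ with two bidders.

This paper removes the coin. We prove four results about deterministic, dominant strategy truthful auctions.

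1. For every $n\ge2$, handicapping one fixed bidder guarantees $1-\frac1n+\frac1{30n^2}$ (Theorem 1).
2. For $n=2$, a deterministic auction guarantees $0.527$ (Theorem 2). To our knowledge, all previously published guarantees, randomized or not, are below $0.525$.
3. For $n\ge3$, every lottery that never serves the lowest bidder is matched, on every regular distribution and up to any $\epsilon>0$, by one deterministic auction (Theorem 3). Consequently, anonymous deterministic auctions beat the SPA if and only if $n\ge3$.
4. The best guarantee of any lottery exceeds the best deterministic guarantee by at most $\exp(-\Omega(n^{1/3}))$ (Theorem 4).

The first result starts from a symmetry. Inflating the price of one named bidder earns the same as inflating every price with probability $1/n$. This alone fails, because it loses too many sales when the two highest values are large and close together. We recover those sales by letting the runner-up win whenever the named bidder leads only narrowly.

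The other results use the fine digits of a bid as a random seed. The obstacle is that the distribution is chosen after the auction and may be concentrated at any scale. We show that a regular distribution consists of a smooth part and, at its top, a part that is almost a point mass. Digits are nearly uniform on the first part, and no seed is needed on the second.

We do not determine the optimal guarantee for any $n$. We also leave open whether the gap in Theorem 4 is exactly zero, and whether that theorem extends to all auctions that are truthful only in expectation.

### Related Literature

Prior-independent revenue maximization was developed by Dhangwatnotai et al. (2015); Hartline (2026) gives a survey. An auction is *standard* if it serves only highest bidders. Anunrojwong (2026) shows that the optimal guarantee of standard two-bidder auctions is about $0.524413$, the value found by Hartline et al. (2020). The latter paper states optimality among scale-invariant auctions. The lottery in our Section 4 is scale invariant and does better, so that statement needs the restriction to standard auctions. Anunrojwong also studies auctions that serve a lower bidder, and we claim no priority for that idea.

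Aggarwal et al. (2011) showed, for prior-free digital goods auctions, that asymmetry can replace randomization at a constant-factor loss. Using atomless private information as a coin is the classical idea of purification (Dvoretzky et al., 1951). Chen et al. (2019) and Liu et al. (2025) study deterministic implementation when the prior is known. In our setting a single auction must work for all regular priors, including those with an atom.

## 2 Preliminaries

**Auctions.** A *deterministic truthful auction* gives each bidder $i$ an upward closed set $W_i(v_{-i})$ of winning bids, such that at most one bidder wins. The winner pays $\inf W_i$. The auction is *anonymous* if these prices are given by one symmetric function of the other bids. The SPA breaks ties in favor of the smallest index.

A *lottery*, or universally truthful auction, is a jointly measurable family $(M_\omega)$ of deterministic truthful auctions, with $\omega$ uniform on $[0,1]$. Its *guarantee* is the infimum of $\mathrm{Rev}/\mathrm{OPT}$ over regular distributions, where OPT is the optimal revenue with the distribution known. We write $\Gamma_n^{\rm det}\le\Gamma_n^{\rm lot}$ for the suprema of the guarantees of deterministic auctions and of lotteries.

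**Revenue Curves.** Let $Q(p)=\Pr[v\ge p]$ and $P(p)=pQ(p)$. The value at quantile $q$ is $v(q)=\sup\{p:Q(p)\ge q\}$, and the revenue curve is $R(q)=qv(q)$. The distribution is *regular* if $R$ is concave. This allows an atom, but only at the top of the support. Appendix A shows that we may assume bounded support and $R(0)=R(1)=0$.

Let $a$ maximize $R$, and put $V=v(a)$ and $R_*=R(a)$. The function $P$ is nondecreasing up to $V$ and nonincreasing after it. The virtual value of $v(q)$ is $\varphi=R'(q)$.

By Myerson (1981), in the form given by Bulow and Roberts (1989), the revenue of a truthful auction is the expected virtual value of the winner, and
$$\mathrm{OPT}=\mathbf E[\varphi_{\max}^+]=n\int_0^aR'(q)(1-q)^{n-1}dq .$$
In particular, $\max\{R_*,\,nR_*(1-a)^{n-1}\}\le\mathrm{OPT}\le nR_*$.

**Consequences of Regularity.** Put $\sigma(q)=1-R'(q)/v(q)$. Then $\sigma\ge0$, and $\sigma\le1$ on $(0,a)$. Part (i) of the next lemma is due to Fu et al. (2015).

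**Lemma 1.** *Let $k>1$ and $v=v(q)$. Then*

1. *$Q(v/k)\ge c_k(q):=\frac{kq}{1+(k-1)q}$, and hence $P(v/k)\ge\frac{R(q)}{1+(k-1)q}$;*
2. *$Q(kv)\le\frac{q\,\sigma(q)}{\sigma(q)+k-1}$.*

*Proof.* (i) For $q'=c_k(q)$, concavity gives $R(q')\ge R(q)\frac{1-q'}{1-q}=q'v/k$. (ii) For $q'=Q(kv)$, the tangent at $q$ gives $kvq'\le R(q')\le vq-v(1-\sigma)(q-q')$. ∎

The second lemma splits a distribution into a smooth part and a near point mass. Its proof is in Appendix A.

**Lemma 2.** *For every regular distribution and $K\ge1$ there is $T>0$ with the following properties.*

1. *On $(0,T)$, $\ln Q$ is $K$-Lipschitz in $\ln p$. For every $t_0\le\ln T$, the density of $\ln v$ multiplied by $\mathbf 1_{(-\infty,t_0)}$ is at most $K$ and has total variation at most $6K$.*
2. *$Q(kT)\le Q(T)/(1+K(k-1))$ for all $k>1$.*

## 3 Handicapped Second Price Auction

**Definition 1.** Let $1<h<\beta$. Call bidder $n$ the *outsider* and the others *insiders*, and let $w$ be the highest insider bid. The *$(h,\beta)$-handicapped auction* sells to the outsider if $v_n>\beta w$. It sells to the highest insider, with ties broken by index, if $v_n\le hw$. Otherwise it keeps the item. The winner pays her threshold bid.

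**Theorem 1.** *For every $n\ge2$, the $(\frac{21}{20},\frac76)$-handicapped auction has guarantee at least $1-\frac1n+\frac1{30n^2}$.*

The auction is scale invariant, so we take $R_*=1$. Put
$$m=n-1,\quad b=\beta-1=\tfrac16,\quad\eta=h-1=\tfrac1{20},\quad H(q)=(1-q)^m,\quad\psi=-H'.$$
Also put $U=\mathrm{OPT}/n=H(a)+\int_0^aR\psi$.

Tied bidders have equal virtual values, so in the analysis we may break ties by quantile. At quantile $q$, with $v=v(q)$, the outsider wins with probability $H(Q(v/\beta))$. An insider wins either as the best bidder overall, or as the runner-up to an outsider who bids at most $hv$. Hence
$$\mathrm{Rev}=\int_0^1R'(q)\big[mH(q)+H(Q(v/\beta))+\psi(q)(q-Q(hv))\big]dq .$$
We split at the monopoly quantile and write $\mathrm{Rev}-mU=\mathrm{Low}+\mathrm{High}$, where
$$\begin{aligned}
\mathrm{Low}&=H(a)+\int_a^1R'(q)\big[mH(q)+H(Q(v/\beta))+\psi(q)(q-Q(hv))\big]dq,\\
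\mathrm{High}&=\int_0^aR'(q)\big[H(Q(v/\beta))-H(a)+\psi(q)(q-Q(hv))\big]dq .
\end{aligned}$$
The first lemma measures the gain from withholding the item when virtual values are negative.

**Lemma 3.** $\mathrm{Low}\ge\frac{H(a)}{30n}-\eta a\psi(a)$.

*Proof.* On $[a,1]$ we have $R'\le0$ and $R\ge R_0:=\frac{1-q}{1-a}$, with equality at both ends. We use the substitution $q=a+(1-a)s$, under which $s\le q\le a+s$.

Consider first the middle term of the integrand. By Lemma 1(i), $H(Q(v/\beta))\le H(q)(1+bq)^{-m}$. This bound decreases in $q$, so integration by parts lets us replace $R$ by $R_0$:
$$\int_a^1R'\,H(Q(v/\beta))\,dq\ \ge\ -H(a)\int_0^1\frac{(1-s)^m}{1+bms}\,ds\ \ge\ -H(a)\Big(\frac1n-d_n\Big),\tag{1}$$
where
$$d_n=\frac m{n(n+1)}\cdot\frac{n+2}{8n+10}.$$
For the last step, write $\frac1{1+bms}=1-\frac{bms}{1+bms}$ and apply Jensen's inequality with the weight $s(1-s)^m$. This weight has mass $\frac1{n(n+1)}$ and mean $\frac2{n+2}$.

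In the third term, $q-Q(hv(q))$ is almost everywhere the measure of the quantiles $q_0<q$ with $v(q_0)\le hv(q)$. Fix $q_0$ and put $q_1=\max(a,q_0)$. The relevant $q$ lie in $[q_1,Q(v(q_1)/h)]$, where $\psi\le\psi(q_1)$. By Lemma 1(i), $R$ drops by at most $\eta q_1R(q_1)$ on this interval. Integrating over $q_0$, the third term is at least
$$-\eta a^2\psi(a)-\eta\int_a^1qR\psi\,dq .$$

The first term equals $-mH(a)+m\int_a^1R\psi$. Since $m-\eta q\ge0$, we may replace $R$ by $R_0$ in the sum of the first and third terms. That sum is therefore at least
$$-\frac mnH(a)-\eta a^2\psi(a)-\eta mH(a)\Big(\frac an+\frac1{n(n+1)}\Big).$$
Adding $H(a)$ and (1), and using $mH(a)=(1-a)\psi(a)$, we obtain
$$\mathrm{Low}\ge\frac{H(a)}n\cdot\frac{n-1}{n+1}\Big(\frac{n+2}{8n+10}-\frac1{20}\Big)-\eta a\psi(a)\Big(a+\frac{1-a}n\Big).$$
The factor multiplying $H(a)/n$ is $\frac9{260}$ for $n=2$, and at least $\frac12(\frac18-\frac1{20})=\frac3{80}$ for $n\ge3$. Both exceed $\frac1{30}$. ∎

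Above the monopoly price there is a trade-off. Where values are spread out, the outsider can often pay her inflated price. Where they are concentrated, the runner-up often wins in her place.

**Lemma 4.** $\mathrm{High}\ge0.079\max\{a\psi(a),\,U-H(a)\}$.

*Proof.* Let $\nu$ be the measure on $[0,a]$ with density $-\psi'$ and an atom of mass $\psi(a)$ at $a$. Then $\nu([q,a])=\psi(q)$. For all $y\in[0,1]$,
$$H(y)-H(a)\ge\psi(a)(a-y)+\int_0^a(s-y)^+(-\psi'(s))\,ds .$$
This is an identity for $y\le a$, and follows from convexity for $y>a$.

Take $y=Q(v/\beta)$. Since $P\le R(a)$, we have $a-y\ge a-\beta R(a)/v$. For $s<a$ we similarly have $(s-y)^+\ge s-\beta R(s)/v$. Indeed, if $y<s$ then $yv/\beta\le R(y)\le R(s)$. If $y\ge s$ then $v/\beta\le v(s)$, and the right side is nonpositive.

We use these bounds for $s\ge q$ and discard the nonnegative terms with $s<q$. Together with Lemma 1(ii), this gives
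$$\mathrm{High}\ge\int\nu(ds)\int_0^sR'(q)\Big[s-\frac{\beta R(s)}{v(q)}+\frac{q\eta}{\sigma(q)+\eta}\Big]dq .$$
Now $R'=(1-\sigma)v\ge0$ and $R(sx)\ge xR(s)$ for $x\in[0,1]$. With $\sigma=\sigma(sx)$, the inner integral is thus at least
$$sR(s)\Big[-b+\int_0^1\Big(\beta\sigma+\frac{x\eta(1-\sigma)}{\sigma+\eta}\Big)dx\Big].$$
By the AM–GM inequality, the integrand satisfies
$$\beta(\sigma+\eta)+\frac{x\eta h}{\sigma+\eta}-\beta\eta-x\eta\ \ge\ 2\sqrt{\beta\eta hx}-\beta\eta-x\eta .$$
The bracket is therefore at least $\frac43\sqrt{\beta\eta h}-\beta\eta-\frac\eta2-b>0.079$.

Finally, $\int sR(s)\,\nu(ds)$ is at least $a\psi(a)$. It is also at least $\int\nu(ds)\int_0^sR=\int_0^aR\psi=U-H(a)$. ∎

*Proof of Theorem 1.* By Lemmas 3 and 4,
$$\mathrm{Rev}-mU\ge\frac{H(a)}{30n}+0.029\,(U-H(a))\ge\frac U{30n}.$$
Divide by $\mathrm{OPT}=nU$. ∎

**Remark 1.** The same estimates quantify the auction of Fu et al., which we need in Section 5. Let $n\ge3$. Inflate the second price by the factor $\beta=\frac76$ with probability $\frac2{3n}$, and run the SPA otherwise. The revenue is
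$$\Big(n-\frac23\Big)\int_0^1R'H+\frac23\int_0^1R'\,H(Q(v/\beta)).$$
The first integral is at least $U-H(a)/n$. For $q\le a$ we have $Q(v/\beta)\le\beta a$, so $H(Q(v/\beta))\ge H(a)-ba\psi(a)$. With (1) this gives
$$\mathrm{Rev}-mU\ge\tfrac13(U-H(a))-\tfrac19a\psi(a)+\tfrac23d_nH(a).$$
Since $a\psi(a)\le2(U-H(a))$ and $d_n\ge\frac1{16n}$, the guarantee is at least $1-\frac1n+\frac1{24n^2}$.

## 4 A Better Guarantee for Two Bidders

In this section $h=\frac{17}{16}$, $\eta=\frac1{16}$, $\theta=\frac35$ and $\delta=10^{-10}$.

**Definition 2.** In the *striped auction*, the insider wins if her bid $w$ is at least the outsider's bid divided by $h$. The outsider wins if her bid exceeds $k(w)w$. Here $k(w)=2$ if $w>0$ and $\lfloor(\ln w)/\delta\rfloor\bmod5\in\{0,1,2\}$, and $k(w)=h$ otherwise. The winner pays her threshold.

At most one bidder wins, because $k(w)\ge h$.

**Theorem 2.** *The striped auction has guarantee at least $0.527$.*

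We first analyze the lottery $L$ in which $k=2$ with probability $\theta$ and $k=h$ otherwise. Put
$$I_k=\frac1{1-a}\int_a^1\frac{1-q}{1+(k-1)q}\,dq,\qquad\mu_k=1-c_k(a)-I_k,$$
$$f(a)=\frac1{1+\eta a}+\theta(\mu_2-\mu_h)-0.527(2-a)-a\,(0.0936+0.217a+0.169a^2).$$
The next two lemmas reduce the analysis to one variable and settle the resulting inequality. Both are proved in Appendix B.

**Lemma 5.** *If $a\le0.71$, then $\mathrm{Rev}(L)-0.527\,\mathrm{OPT}\ge f(a)R_*$.*

**Lemma 6.** *$f(a)\ge0.0004$ for all $a\in[0,0.71]$.*

*Proof of Theorem 2.* We claim that every regular distribution satisfies
$$\mathrm{Rev}(L)\ge0.527\,\mathrm{OPT}+0.0004R_*.\tag{2}$$
The lemmas cover $a\le0.71$. For $a>0.71$, condition on the unordered bids $y\le y'$. If $y'\le hy$, the insider wins and pays at least $y/h$. Otherwise the expected payment is at least $\lambda y$, where
$$\lambda=\tfrac12\big(1/h+(1-\theta)h\big)\in(0.683,\,1/h).$$
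So $\mathrm{Rev}(L)\ge\lambda\,\mathrm{Rev}(\mathrm{SPA})$. By concavity, $\mathrm{Rev}(\mathrm{SPA})=2\int_0^1R\ge\mathrm{OPT}-(1-a)R_*$ and $\mathrm{OPT}\ge(2-a)R_*$. Hence $\mathrm{Rev}(L)\ge\frac\lambda{2-a}\mathrm{OPT}\ge0.529\,\mathrm{OPT}$, which gives (2).

The revenue of the striped auction differs from that of $L$ by
$$\mathbf E\big[(\mathbf 1_{k(w)=2}-\theta)\,\Delta(w)\big],\qquad\Delta(w)=P(2w)-P(hw).$$
Apply Lemma 2 with $K=10^5$. For $w\ge T$, part (ii) gives $|\Delta(w)|\le R_*\frac h{1+K\eta}\le17R_*/K$.

For $w<T$, integrate in $t=\ln w$. The function $\Delta$ is bounded by $R_*$ and has variation at most $4R_*$. Its product with the truncated density therefore has variation at most $10KR_*$. The periodic factor $\mathbf 1_{k=2}-\theta$ has an antiderivative bounded by $1.2\delta$. Integration by parts bounds this contribution by $12K\delta R_*$.

The total difference is less than $0.0003R_*$, so the theorem follows from (2). ∎

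## 5 Derandomization with the Lowest Bid

**Definition 3.** A lottery is *selective* if it never serves a bidder whose bid is strictly below all other bids.

**Theorem 3.** *Let $n\ge3$, let $M$ be a selective lottery, and let $\epsilon>0$. There is a deterministic truthful auction $D$ with $\mathrm{Rev}(D)\ge\mathrm{Rev}(M)-\epsilon\,\mathrm{OPT}$ for every regular distribution. If every $M_\omega$ is anonymous, so is $D$.*

**Corollary 1.** *For $n\ge3$, some anonymous deterministic auction has guarantee at least $1-\frac1n+\frac1{30n^2}$. For $n=2$, none has guarantee above $\frac12$.*

*Proof.* For $n\ge3$, apply Theorem 3 to the lottery of Remark 1.

The case $n=2$ is the observation of Fu et al. Feasibility at the profile $(w,w)$ forces the price function to satisfy $p(w)\ge w$. If $p(w)>w>0$, the revenue on a point mass at $w$ is zero. A positive guarantee therefore requires the prices of the SPA, whose guarantee is $\frac12$. ∎

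For large $n$, selectivity can be dropped at a cost smaller than every power of $1/n$.

**Theorem 4.** $\Gamma_n^{\rm lot}-\Gamma_n^{\rm det}\le\exp(-\Omega(n^{1/3}))$.

*Proof of Theorem 3.* We use parameters $\gamma>0$, $K\ge1$ and $0<\delta\le\gamma/4$, chosen at the end.

*Step 1: run the SPA on narrow profiles.* Let $M'_\omega$ run the SPA if the second highest bid is at most $e^\gamma$ times the lowest, and run $M_\omega$ otherwise.

To check monotonicity, fix the bids other than $i$'s, with minimum $\ell$ and maximum $w$. Bids below $\ell$ lose under both rules. If $w\le e^\gamma\ell$, bidder $i$ is treated exactly as in the SPA. Otherwise, among bids at least $\ell$, the SPA is used on an initial range that lies below $w$. She loses on that range, and $M_\omega$ is used above it. So $M'$ is a selective lottery, and the construction preserves anonymity.

The change can lower the winner's virtual value only if $\varphi_{\max}<0$, and then by at most $\varphi_{\max}^-$. In that case two other bids lie below $V$ and within a factor $e^\gamma$ of each other. Below $\ln V$ the density of $\ln v$ is at most $1$, because $P$ is nondecreasing on $[0,V]$. Since $\mathbf E[\varphi^-]=R_*$, summing over the identity of the highest bidder gives
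$$\mathrm{Rev}(M')\ge\mathrm{Rev}(M)-2n\gamma R_*.$$

*Step 2: split the lowest bid into a new bid and a seed.* For $\ell>0$, write $\ln\ell=\delta(N+u)$ with $N\in\mathbb Z$ and $u\in[0,1)$. Form $u'$ from the odd binary digits of $u$ and $\omega$ from the even ones. Put $\ln\tilde\ell=\delta(N-1+u')$, so that $e^{-2\delta}\ell\le\tilde\ell<\ell$. For $\ell=0$, put $\tilde\ell=\omega=0$.

The auction $D$ designates the lowest bidder, choosing the largest index in a tie. It computes $(\tilde\ell,\omega)$ from her bid, replaces her bid by $\tilde\ell$, and runs $M'_\omega$. It serves the winner unless that is the designated bidder.

The bids at which $i$ is not designated form an upward closed set. On that set the designated bidder, $\tilde\ell$ and $\omega$ do not depend on $v_i$. So $i$'s winning set is an intersection of two upward closed sets, and $D$ is truthful. Her price is the larger of her price in $M'_\omega$ and the lowest other bid, so anonymity is again preserved.

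*Step 3: compare revenues.* Fix $i$, define $\ell$ and $w$ as in Step 1, and take $T$ from Lemma 2. Given the other bids, a winning set $W$ earns $\pi(W)=\inf W\cdot\Pr[v\in W]\in[0,R_*]$.

Suppose $\ell\ge T$. By Lemma 2(ii), $w\le e^{\gamma/2}T$ outside an event of probability $2n/(K\gamma)$. Then $w\le e^\gamma\tilde\ell$, and both $D$ and $M'$ treat $i$ as the SPA does. This includes the case in which all bids are equal, since bidder $1$ is then not designated.

Suppose $\ell<T$. By selectivity, $i$'s price in $M'_\omega$ on the modified profile is at least $\tilde\ell$. By Lemma 2(i), raising it to $\ell$ when necessary costs at most $2K\delta R_*$.

It remains to compare, on the event $\ell<T$, the law of $(\tilde\ell,\omega)$ with that of $\ell$ and an independent seed. Fix $j\ne i$ and all bids other than those of $i$ and $j$. Let $g$ be the density of $\ln v_j$, restricted to values below $T$ and below the fixed bids. Its variation is at most $6K$. Let $\bar g$ be its average on each cell $[N\delta,(N+1)\delta)$. Then
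$$\|g-\bar g\|_1\le6K\delta,\qquad\|g(\cdot+\delta)-g\|_1\le6K\delta .$$
The digit map sends the density $\bar g$ exactly to the product of $\bar g(\cdot+\delta)$ and the uniform distribution. So it sends $g$ to within total variation norm $18K\delta$ of the product of $g$ and the uniform distribution.

Summing over $j$ and $i$, and including Step 1,
$$\mathrm{Rev}(D)\ge\mathrm{Rev}(M)-nR_*\Big(2\gamma+\frac{2n}{K\gamma}+20nK\delta\Big).$$
Choose $\gamma$ small, then $K$ large, then $\delta$ small. None of these choices depends on the distribution, and $R_*\le\mathrm{OPT}$. ∎

To prove Theorem 4, we make an arbitrary lottery selective. Refusing to serve low bidders is harmless when their virtual values are negative. When the bids give no evidence of this, the SPA is already close to optimal. We need two lemmas, proved in Appendix C.

**Lemma 7.** *For $n\ge3$, $\Gamma_n^{\rm lot}\le1-\frac1{50n}$.*

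**Lemma 8.** *Let $M$ be a lottery, $k=\lfloor n/4\rfloor\ge2$ and $t\ge1$. Let $y$ and $z$ be the $k$-th and $2k$-th highest bids. If $y>2tz$, run $M$ but refuse a winner who bids at most $z$. Otherwise run the SPA. This rule is a selective lottery.*

*Proof of Theorem 4.* Let $n$ be large and let $M$ have guarantee $\Gamma$. Put $\xi=n^{-1/3}$ and $J=\lfloor1/(1600\xi)\rfloor$. For $1\le j\le J$, let $M_j$ be the lottery of Lemma 8 with $t_j=1+3j\xi$. Run $M_j$ with probability $p_j$, where $p_j=2^{-j}$ for $j<J$ and $p_J=2^{1-J}$. By Theorem 3, it suffices to show that this mixture has guarantee at least $\Gamma-\exp(-\Omega(n^{1/3}))$.

Fix a regular distribution. Define the *loss* at a profile as $\varphi_{\max}^+$ minus the winner's virtual value, taken to be zero if there is no sale. The loss is nonnegative and has mean $\mathrm{OPT}-\mathrm{Rev}$. The expected loss of $M$ is at most $\Lambda=(1-\Gamma)\mathrm{OPT}$, and Lemma 7 gives $\Lambda\ge\mathrm{OPT}/(50n)$. Call a quantity *negligible* if it is at most $\exp(-\Omega(n^{1/3}))\,\mathrm{OPT}$, with an absolute constant.

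Let $s=R(\frac14)/R(\frac12)$, and let $x,x'$ be the $k$-th and $2k$-th smallest quantiles. On $[\frac15,\frac45]$, the curve $R$ is $5R_*$-Lipschitz and at least $R_*/5$. Hence there is an absolute $c>0$ such that $|x-\frac14|,|x'-\frac12|\le c\xi$ implies
$$\Big|\frac y{2z}-s\Big|\le\xi,\qquad\Big|\frac{R(x)}{R(x')}-s\Big|\le\xi .$$
Call a profile *typical* if these two inequalities hold and some quantile is below $\frac14$.

By Hoeffding's inequality, a profile is atypical with probability $\exp(-\Omega(n\xi^2))$, even conditioned on any one quantile. The loss of any auction is at most $2\sum_i|\varphi(v_i)|$, and $\mathbf E|\varphi|=2R_*$. So atypical profiles contribute negligibly.

On a typical profile with $y>2t_jz$, we have $s>1+2\xi$ and thus $R(x)>R(x')$. All bids at most $z$ then have negative virtual value, so refusing them does not increase the loss. Let $\Lambda_0$ be the expected loss of the SPA. Up to negligible terms, the expected loss of $M_j$ is at most

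- $\Lambda$, if $t_j<s-\xi$;
- $\Lambda_0$, if $t_j\ge s+\xi$;
- $\Lambda+\Lambda_0$ in the remaining case, which occurs for at most one $j$.

If every $j$ is in the first case, we are done. Otherwise $s\le1+4J\xi$, so on $(0,\frac14)$ concavity gives
$$R'\ge4\big(R(\tfrac12)-R(\tfrac14)\big)\ge-16J\xi R_*\ge-R_*/100 .$$
Up to a negligible term, it follows that
$$\Lambda_0\le\frac{R_*(1-a)^n}{100}\le\frac{\mathrm{OPT}}{100n}\le\frac\Lambda2 .$$
An index $j$ in the third case exceeds the target $\Lambda$ by at most $\Lambda/2$. Every larger index is in the second case and saves at least $\Lambda/2$. If $j<J$, the savings cover the excess, because $\sum_{i>j}p_i=p_j$. If $j=J$, the excess $p_J\Lambda/2$ is negligible. ∎

**Remark 2.** Theorem 3 also covers every standard auction that is truthful in expectation, because such an auction is a selective lottery. Let $x_i$ be its allocation rules, and let $v^{(i)}$ be the profile with $v_i$ replaced by the highest other bid. Serve $i$ when $\big(\omega-\sum_{j<i}x_j(v^{(i)})\big)\bmod1$ is less than $x_i(v)$. This rule is monotone for each $\omega$, and bidders tied for the highest bid are served on disjoint sets of seeds.

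## References

Aggarwal, G., Fiat, A., Goldberg, A. V., Hartline, J. D., Immorlica, N., and Sudan, M. (2011). Derandomization of auctions. *Games and Economic Behavior*, 72(1):1–11.

Allouah, A. and Besbes, O. (2020). Prior-independent optimal auctions. *Management Science*, 66(10):4417–4432.

Anunrojwong, J. (2026). Robust scale-free auctions. arXiv:2608.02479.

Bulow, J. and Klemperer, P. (1996). Auctions versus negotiations. *American Economic Review*, 86(1):180–194.

Bulow, J. and Roberts, J. (1989). The simple economics of optimal auctions. *Journal of Political Economy*, 97(5):1060–1090.

Chen, Y.-C., He, W., Li, J., and Sun, Y. (2019). Equivalence of stochastic and deterministic mechanisms. *Econometrica*, 87(4):1367–1390.

Dhangwatnotai, P., Roughgarden, T., and Yan, Q. (2015). Revenue maximization with a single sample. *Games and Economic Behavior*, 91:318–333.

Dvoretzky, A., Wald, A., and Wolfowitz, J. (1951). Elimination of randomization in certain statistical decision procedures and zero-sum two-person games. *Annals of Mathematical Statistics*, 22(1):1–21.

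Fu, H., Immorlica, N., Lucier, B., and Strack, P. (2015). Randomization beats second price as a prior-independent auction. In *ACM Conference on Economics and Computation*.

Hartline, J. (2026). Robustness in mechanism design. arXiv:2610.01805.

Hartline, J., Johnsen, A., and Li, Y. (2020). Benchmark design and prior-independent optimization. In *FOCS*. arXiv:2001.10157.

Liu, Y., Ren, Z., Tang, P., Wang, Z., Zeng, Y., and Zhang, J. (2025). Deterministic implementation in single-item auctions. arXiv:2512.17386.

Myerson, R. (1981). Optimal auction design. *Mathematics of Operations Research*, 6(1):58–73.

## A Missing Arguments from Section 2

**Reduction to bounded support and $R(0)=R(1)=0$.** Given a regular $F$, let $F_N$ have the concave revenue curve $\min\{R(q),Nq,N(1-q)\}$. Then $F_N$ has the required form, its monopoly revenue is at most $R_*$, and $F_N\to F$ in total variation.

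The revenue of a lottery is $\sum_i\mathbf E[\pi(W_i)]$, where $\pi(W)=\inf W\cdot\Pr[v\in W]\le R_*$ and $\pi(\emptyset)=0$. By bounded convergence, its revenue under $F_N$ tends to its revenue under $F$. Applied to second price auctions with reserves, this gives $\mathrm{OPT}(F)\le\liminf\mathrm{OPT}(F_N)$. All our revenue bounds therefore pass from $F_N$ to $F$.

*Proof of Lemma 2.* Let $[0,\bar v]$ be the support and put $G=1/Q$. The map $(q,y)\mapsto(y/q,1/q)$ preserves segments and takes the region under $R$ to the epigraph of $G$. So $G$ is convex.

Let $E(p)=pG'(p)/G(p)$, using the right derivative. Let $T$ be the infimum of the $p<\bar v$ with $E(p)>K$, or $\bar v$ if there are none. Since $E(p)\to0$ as $p\to0$, we have $T>0$.

If $T=\bar v$, part (ii) is trivial. Otherwise $E(T)\ge K$ by right continuity, and (ii) is the tangent inequality for $G$ at $T$.

Below $T$ we have $E\le K$, which is the Lipschitz claim. At $t=\ln p$, the density of $\ln v$ is $g(t)=E(p)Q(p)\le K$. The function $e^{2Kt}g(t)=pG'(p)\,(p^K/G(p))^2$ is nondecreasing there, so $dg\ge-2Kg\,dt$. The downward variation of $g$ before $t_0$ is thus at most $2K$, and cutting off at $t_0$ adds at most $K$. The upward variation is no larger, since the truncated function is nonnegative and ends at zero. ∎

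## B Missing Proofs from Section 4

*Proof of Lemma 5.* The lottery is scale invariant, so take $R_*=1$ and $V=1/a$. Write $c_k=c_k(a)$ and $S(k)=\mathbf E[P(kw)]$, where $w$ is a random value. Then
$$\mathrm{Rev}(L)=S(1/h)+(1-\theta)S(h)+\theta S(2).$$
With $R_0(q)=\frac{1-q}{1-a}$, define
$$X=\int_a^1(R-R_0),\quad Y_1=\int_V^{hV}Q^2,\quad Y_2=\int_{hV}^\infty Q^2,\quad Q_0(p)=\frac1{1+(1-a)p}.$$
We have $X\ge0$, $Y_1\le\eta a$ and $Q_0(V/k)=c_k$. Computing the revenue of the SPA with reserve $V$ gives $\mathrm{OPT}=2-a+Y_1+Y_2$.

We use two preliminary bounds. The first is
$$Q(p)\le(1+2X)\,Q_0(p)\quad\text{for all }p.\tag{3}$$
For $p\ge V$ this follows from $Q(p)\le1/p\le Q_0(p)$. For $p<V$, put $q=Q(p)$. By concavity,
$$X\ge\tfrac{1-a}2\big(pq-R_0(q)\big)=\tfrac12\big(q/Q_0(p)-1\big).$$
The second follows from Lemma 1(i), integration by parts and $c_k'(q)\ge1/k$. For $k>1$,
$$\int_a^1R'(q)\big(1-Q(v/k)\big)dq\ge\int_a^1R'(q)\big(1-c_k(q)\big)dq\ge-I_k+X/k.\tag{4}$$

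*The price $2w$.* We have $S(2)=\int_0^1R'\,(1-Q(v/2))$. The quantity $Q_0(v/2)$ is a concave function of $V/v$. Its tangent at $V/v=1$, together with (3), gives
$$Q(v/2)\le c_2-c_2(1-c_2)(1-V/v)+2c_2X\quad\text{for }v\ge V.$$
Also $\int_0^aR'\,(1-V/v)\,dq=\int_0^1\sigma(ax)\,dx$. With (4) we obtain
$$S(2)\ge\mu_2+(\tfrac12-2c_2)X+c_2(1-c_2)\int_0^1\sigma(ax)\,dx.\tag{5}$$

*The price $hw$ when $w<V$.* For $v\ge V$, the probability that $w<V$ and $hw<v$ is $1-\max\{a,Q(v/h)\}$. By (3), this is at least $1-c_h-2c_hX+\zeta(v)$, where
$$\zeta(p)=c_h-Q_0\big(\min(p,hV)/h\big).$$
We have $\zeta(V)=0$. For $V<p<hV$ we have $p\zeta'(p)=Q_0(p/h)(1-Q_0(p/h))\ge a(1-c_h)$ and $Q(p)\le a$. Therefore
$$\int_0^aR'\zeta(v)\,dq=\int_V^{hV}P\zeta'\,dp\ge(1-c_h)Y_1 .$$
With (4) this gives
$$\mathbf E[P(hw);\,w<V]\ge\mu_h+(1/h-2c_h)X+(1-c_h)Y_1.\tag{6}$$

*The price $w/h$.* By Lemma 1(i), the values $w<V$ contribute at least $\int_a^1\frac R{1+\eta q}\ge I_h+X/h$. Moreover, $P\ge\frac1{1+\eta a}$ on $[V/h,V]$. Hence
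$$S(1/h)\ge I_h+\frac Xh-\frac{\eta a^2}{1+\eta a}+\mathbf E\big[P(\max(w/h,V));\,w\ge V\big].\tag{7}$$

*Two high bids.* It remains to bound
$$Z=\mathbf E\big[P(\max(w/h,V))+(1-\theta)P(hw);\ w\ge V\big].$$
This is the revenue, on the event that both bids are at least $V$, of an auxiliary auction. Against a rival bid $w$, the insider is offered the price $\max(w/h,V)$, and the outsider is offered $hw$ with probability $1-\theta$.

Condition on the unordered bids $V\le y\le y'$. If $y'\le hy$, the insider buys and pays at least $V+(y-hV)^+/h$. Otherwise the expected payment is at least $V(1-\theta'/2)+\lambda(y-hV)^+$. Here $\theta'=1-(1-\theta)h=0.575$, and $\lambda$ is as in Section 4. The second case has probability $2\int_0^aQ(hv)\,dq$. By Lemma 1(ii),
$$Z\ge a+\lambda Y_2-\theta'a\int_0^1\frac{x\,\sigma(ax)}{\sigma(ax)+\eta}\,dx.\tag{8}$$

*Summing.* Add (5)–(8) with weights $\theta$, $1-\theta$, $1$ and $1$. The coefficient of $X$ is
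$$\frac{2-\theta}h+\frac\theta2-2(1-\theta)c_h-2\theta c_2 .$$
For $a\le0.71$ it exceeds $1.61-1.58>0$. Since also $\lambda>0.527$, we may drop $X$ and $Y_2$:
$$\begin{aligned}
\mathrm{Rev}(L)-0.527\,\mathrm{OPT}\ \ge\ &\frac1{1+\eta a}+\theta(\mu_2-\mu_h)-0.527(2-a)\\
&-(0.127+0.4c_h)Y_1-a\int_0^1\Big(\frac{\theta'x\sigma}{\sigma+\eta}-B\sigma\Big)dx ,
\end{aligned}$$
where $\sigma=\sigma(ax)$ and $B=2\theta(1-a)/(1+a)^2$.

By the AM–GM inequality, the last integrand is at most $(\sqrt{\theta'x}-\sqrt{B\eta})^2$. The integral of this bound is $\frac{\theta'}{18}+(\frac23\sqrt{\theta'}-\sqrt{B\eta})^2$. From $\sqrt{1-a}\ge1-\frac a2-\frac{a^2}2$ we get
$$\sqrt{0.075}\,(1-\tfrac32a)\le\sqrt{B\eta}\le\sqrt{0.075}<\tfrac23\sqrt{\theta'} .$$
So the integral is at most $0.03195+(0.23167+0.4108a)^2$.

Finally, $c_h\le ha$ gives $(0.127+0.4c_h)Y_1\le a(0.00794+0.02657a)$. The two subtracted terms total at most $a(0.0936+0.217a+0.169a^2)$. ∎

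*Proof of Lemma 6.* Put $z=1-a$. Expanding the geometric series in $1-c_k$ and in $I_k$ gives
$$\mu_k=\sum_{j\ge1}\frac j{j+1}\cdot\frac{(k-1)^{j-1}}{k^j}\,z^j .$$
Hence
$$\mu_h\le\tfrac8{17}z+\tfrac{16}{17}\big(\tfrac2{51}+\tfrac3{1156}+\tfrac1{4624}\big)z^2\le0.4706z+0.0396z^2 .$$
With $\frac1{1+\eta a}\ge1-\eta a$, this yields
$$f(a)\ge0.6\mu_2-0.36012+0.70078a-0.24076a^2-0.169a^3 .$$

Suppose $a\le\frac13$. In closed form, $\mu_2=\frac2{1+a}-\frac2{1-a}\ln\frac2{1+a}$. The series shows that its fourth derivative is nonnegative. It is therefore at least its cubic Taylor polynomial at $0$:
$$\mu_2\ge(2-2\ln2)-(2\ln2)a+(3-2\ln2)a^2-(\tfrac13+2\ln2)a^3 .$$
Thus
$$\begin{aligned}
f(a)&\ge0.008-0.131a+0.727a^2-1.201a^3\\
&\ge(a-0.135)^2(0.402-1.201a)+0.00067-0.00058a\ \ge\ 0.0004 .
\end{aligned}$$

Suppose $\frac13\le a\le0.71$. The series gives $\mu_2\ge\frac z4+\frac{z^2}6+\frac{3z^3}{32}$, so
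$$f(a)\ge-0.05387+0.18203a+0.02799a^2-0.22525a^3 .$$
This polynomial is concave on the interval and exceeds $0.0015$ at both endpoints. ∎

## C Missing Proofs from Section 5

*Proof of Lemma 7.* Define two distributions on $[0,2n]$ by
$$1/Q_1(p)=1+p,\qquad1/Q_2(p)=1+p+(p-n)^+ .$$
Both are regular, because $1/Q$ is convex, and both have $\mathrm{OPT}\le n$. They agree below $n$, and both densities are at least $1/(9n^2)$ on $(n,2n)$.

Consider the profiles with one bid in $(n,2n)$ and all others below $n$. Under the first distribution all their virtual values are $-1$, so selling loses $1$. Under the second the highest virtual value is $(n-1)/2\ge1$, so not selling loses at least $1$. The two expected losses of any lottery therefore sum to at least
$$n\cdot\frac n{9n^2}\Big(\frac n{n+1}\Big)^{n-1}\ge\frac1{9e}.$$
One of the two ratios is thus at most $1-\frac1{18en}\le1-\frac1{50n}$. ∎

*Proof of Lemma 8.* Selectivity is clear, so we check monotonicity. Fix $\omega$ and the bids other than $i$'s. Let $w$ be the highest of them and $z'$ the $(2k-1)$-th highest. Bidder $i$ bids more than $z$ exactly when $v_i>z'$, and then $z=z'$. Since $k\ge2$, the statistic $y$ is at most $w$. It is nondecreasing in $v_i$ and constant for $v_i\ge w$. So the set $A$ of bids $v_i>z'$ with $y>2tz'$ is upward closed.

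If $A$ is nonempty, then $w>z'$ and $A\supseteq[w,\infty)$. Bidder $i$ then never wins through the SPA. Her winning set is the intersection of $A$ with her winning set in $M_\omega$.

If $A$ is empty, she can win only through the SPA. She wins with every bid above $w$ and with no bid below $w$.

In both cases her winning set is upward closed. ∎
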